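\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CLA}{Claim}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\pbar}{\overline{\varphi}}

\begin{document}
\title{The Hilton--Zhao Theorem for Cores of Linear Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple graph with maximum degree $\Delta$. Its vertices of degree $\Delta$ induce the \emph{core} $G_\Delta$, and a subgraph $H$ is \emph{$\Delta$-overfull} if $|E(H)|>\Delta\lfloor |V(H)|/2\rfloor$. Settling a conjecture of Hilton and Zhao, Cao, Chen, Jing and Shan proved that such a subgraph is the only obstruction to an edge $\Delta$-coloring when $\Delta\ge4$ and $\Delta(G_\Delta)\le 2$. We prove the same conclusion whenever $\Delta(G_\Delta)\le \Delta/60-10$. There is no assumption on the order of $G$, and the linear dependence on $\Delta$ is best possible.
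\end{abstract}

\section{Introduction}

All graphs are finite and simple. A graph $G$ with maximum degree $\Delta$ has chromatic index $\Delta$ or $\Delta+1$ by Vizing's theorem, and is \emph{class 1} or \emph{class 2} accordingly. Its vertices of degree $\Delta$ induce the \emph{core} $G_\Delta$. A subgraph $H$ is \emph{$\Delta$-overfull} if $|E(H)|>\Delta\lfloor|V(H)|/2\rfloor$, and $G$ is \emph{overfull} if this holds for $H=G$. A $\Delta$-overfull subgraph forces class 2, while an acyclic core forces class 1~\cite{Fournier}. The Core Conjecture of Hilton and Zhao~\cite{HZ} describes the class 2 graphs with $\Delta(G_\Delta)\le2$. After the cases $\Delta=3$ and $\Delta=4$ had been solved in~\cite{CC} and~\cite{CR}, Cao, Chen, Jing and Shan completed its proof.

\begin{THM}[\cite{CCJS}]\label{thm:old}
A connected graph $G$ with maximum degree $\Delta\ge4$ and $\Delta(G_\Delta)\le2$ is class 2 exactly when it is overfull.
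\end{THM}

The extensions of Theorem~\ref{thm:old} that we know of require $G$ to be dense. A $\Delta$-critical graph of order $n$ is overfull if $\delta(G_\Delta)\le2$ and $\Delta>n/2+1$~\cite{CCS}, or if $\delta(G_\Delta)\le k$ and $\Delta\ge 2n/3+3k/2$~\cite{CCJS2}. Recently, Chen, Folz and Shan~\cite{CFS} removed the condition on the core for sufficiently large $n$ and $\Delta\ge2\lfloor(n-1)/8\rfloor$. We are not aware of a corresponding result for graphs of arbitrary order, even when $\Delta(G_\Delta)=3$. Here we allow the degree of the core to grow linearly with $\Delta$.

\begin{THM}\label{thm:main}
Let $G$ be a graph with maximum degree $\Delta$ and $\Delta(G_\Delta)\le \Delta/60-10$. Then $G$ is class 2 if and only if it has a $\Delta$-overfull subgraph.
\end{THM}

Consequently the chromatic index of these graphs can be determined in polynomial time, by the odd-cut algorithm of~\cite{PR}. Subgraphs must be allowed once $\Delta(G_\Delta)\ge3$. Indeed, for even $\Delta\ge4$, delete a matching of size $(\Delta-2)/2$ from $K_{\Delta+1}$ and attach a pendant edge to a vertex of degree $\Delta-1$. The resulting graph is connected and class 2, has core $K_4$, and is not overfull.

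For every $\Delta\ge3$ there is a class 2 graph with maximum degree $\Delta$ and no $\Delta$-overfull subgraph (see~\cite{CFS}), so Theorem~\ref{thm:main} is best possible up to the constants. We have not optimized them, and we do not recover Theorem~\ref{thm:old} for $\Delta<720$. The natural common strengthening of the two theorems would assume only $\Delta(G_\Delta)\le\Delta-2$. We can neither prove nor disprove it. Applied to a regular graph with one vertex deleted, it would show that every $d$-regular graph of even order $n\le2d$ is class 1, which was proved for large $n$ in~\cite{CKLOT}.

Our main new tool is Theorem~\ref{thm:pairs}, an adjacency lemma that holds for every coloring of $G-e$. We use it to compare the sets of small-degree neighbors of different vertices, a plan taken from~\cite{CCJS}. We then remove matchings and apply Vizing's Adjacency Lemma, following an idea of Chetwynd and Hilton~\cite{CH}. Section 2 derives Theorem~\ref{thm:main} from Theorems~\ref{thm:pairs} and~\ref{thm:few}. Section 3 collects the recoloring tools, and Sections 4 and 5 prove those two theorems.

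\section{Proof of Theorem~\ref{thm:main}}

Write $[p,q]$ for the set of integers from $p$ to $q$, and $\CC^\Delta(G)$ for the set of proper edge colorings of $G$ with colors in $[1,\Delta]$. The set of colors missing at $v$ under $\varphi$ is $\pbar(v)$. For $Y\subseteq V(G)$, let $\nu_\varphi(Y)$ be the largest $p$ for which there are disjoint $2$-subsets $\{x_1,y_1\},\dots,\{x_p,y_p\}$ of $Y$ and distinct colors $\beta_1,\dots,\beta_p$ with $\beta_i\in\pbar(x_i)\cap\pbar(y_i)$.

A \emph{$\Delta$-vertex} or \emph{$\Delta$-neighbor} is a vertex or neighbor of degree $\Delta$. Throughout,
\[
A=\{v: d_G(v)=\Delta\},\qquad B=V(G)\setminus A,\qquad L(v)=N_G(v)\cap B .
\]
A class 2 graph is \emph{$\Delta$-critical} if its maximum degree is $\Delta$ and all its proper subgraphs are edge $\Delta$-colorable. We need Vizing's Adjacency Lemma (see~\cite{SSTF}) and a standard form of Tutte's theorem (see~\cite{LP}).

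\begin{LEM}\label{lem:val}
If $xy$ is an edge of a $\Delta$-critical graph $G$, then $x$ has at least $\Delta-d_G(y)+1$ $\Delta$-neighbors other than $y$. Hence every vertex has at least two $\Delta$-neighbors, and $\delta(G)\ge\Delta-\Delta(G_\Delta)+1$.
\end{LEM}

\begin{LEM}\label{lem:tutte}
If no matching of a graph $H$ covers $R\subseteq V(H)$, then for some $S\subseteq V(H)$, more than $|S|$ odd components of $H-S$ are contained in $R$.
\end{LEM}
\begin{proof}
Add a clique $K$ on $|V(H)|$ new vertices and join it completely to $V(H)\setminus R$. The new graph has even order and no perfect matching, so deleting some set $S'$ leaves at least $|S'|+2$ odd components. Then $K\not\subseteq S'$, so all vertices outside $R\cup S'$ lie in one component. Take $S=S'\cap V(H)$.
\end{proof}

The next two theorems are proved in Sections 4 and 5.

\begin{THM}\label{thm:pairs}
Let $G$ be a class 2 graph with maximum degree $\Delta$, let $ru\in E(G)$, and let $\varphi\in\CC^\Delta(G-ru)$. If $r$ has at most $k$ $\Delta$-neighbors other than $u$, then
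\begin{enumerate}[(i)]
\item $\nu_\varphi(N_G(u)\setminus\{r\})\le k+8$;
\item $u$ has at most $\Delta/2+2k+17$ neighbors of degree at most $\Delta-2$.
\end{enumerate}
\end{THM}

\begin{THM}\label{thm:few}
Let $G$ be $\Delta$-critical and let $h=\Delta(G_\Delta)+10$. If $\Delta\ge60h$, then $|B|\le\Delta+2h$.
\end{THM}

A class 2 graph $G$ has a $\Delta$-critical subgraph, whose core is contained in $G_\Delta$. Thus Theorem~\ref{thm:main} follows from the statement below. For sufficiently large $\Delta$ it could also be deduced from Theorem~\ref{thm:few} and~\cite{CFS}; we give a direct proof for the whole range.

\begin{THM}
If $G$ is $\Delta$-critical and $\Delta\ge60(\Delta(G_\Delta)+10)$, then $G$ is overfull.
\end{THM}
\begin{proof}
Suppose that $G$ is not overfull. Let $k=\Delta(G_\Delta)$, $h=k+10$ and $n=|V(G)|$. By Theorem~\ref{thm:few}, $|B|\le\Delta+2h$. Since $|A|(\Delta-k)\le|B|\Delta$, we get $|A|\le\Delta+4h$ and $n\le2\Delta+6h$.

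Choose $r\in V(G)$ with the fewest neighbors in $A$. Let $\kappa$ be their number and let $L=L(r)$. By Lemma~\ref{lem:val},
\[
2\le\kappa\le k,\qquad \Delta-2k<|L|\le\Delta-\kappa,\qquad |B\setminus L|\le4h .
\]

\begin{CLA}\label{cla:matchings}
There are edge-disjoint matchings $M_1,\dots,M_{\kappa-1}$, each joining $r$ to a vertex of $A$, with the following property. For each $j\in[0,\kappa-1]$, the graph $G_j=G-(M_1\cup\dots\cup M_j)$ has maximum degree at most $\Delta_j:=\Delta-j$, and the vertices of $L$ have degree less than $\Delta_j$ in $G_j$.
\end{CLA}
\begin{proof}[Proof of Claim~\ref{cla:matchings}]
Suppose that $M_1,\dots,M_j$ have been chosen and that $\lambda:=\kappa-j\ge2$. Obtain $H=H_j$ from $G_j$ by deleting the edges between $r$ and $L$, so that $d_H(r)=\lambda$. Let $R$ consist of $r$, the vertices of degree $\Delta_j$ in $G_j$, and the vertices of $L$ of degree $\Delta_j-1$ in $G_j$. If some matching of $H$ covers $R$, then so does some maximum matching of $H$, and we take the latter as $M_{j+1}$.

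Assume that no matching of $H$ covers $R$. We will show that whenever $H-S$ has $q>|S|$ odd components contained in $R$,
\begin{equation}\label{eq:barrier}
q=|S|+1,\qquad R=V(G),\qquad\text{and $n$ is odd.}
\end{equation}
This suffices. Indeed, such a set $S$ exists by Lemma~\ref{lem:tutte}, so \eqref{eq:barrier} and the Tutte--Berge formula show that $H$ has a matching missing only one vertex. Each earlier $M_i$ is a maximum matching of a supergraph of $H$, so it also misses exactly one vertex. As $R=V(G)$,
\[
\Delta n-2|E(G)|=(\Delta-d_G(r))+|L|+j=\Delta-\kappa+j<\Delta ,
\]
and $G$ is overfull, a contradiction.

We now prove \eqref{eq:barrier}. In $H$, each vertex other than $r$ has degree at least $\Delta-2k$, and each vertex of $A\setminus\{r\}$ has at least $\Delta-2k$ neighbors in $B$. Hence, for any set $S$, every component of $H-S$ other than $\{r\}$ has at least $\Delta-2k-|S|$ vertices in $B$. As $d_H(r)\ge2$ and $|B|\le\Delta+2h$, it follows that $H$ is $2$-connected. This gives \eqref{eq:barrier} when $|S|\le1$.

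Let $|S|\ge2$. Then $|S|(\Delta-2k-|S|)\le|B|$, which forces $|S|\ge\Delta-2k-1$. Each component of $H-S$ therefore has at most $n-2|S|\le10h$ vertices. For such a component $K$ we have $|K|(\Delta_j-|K|+1)\ge\Delta_j$, so the number of edges of $H$ between $K$ and $S$ satisfies
\[
e_H(K,S)\ge\Delta_j-\sum_{v\in K}(\Delta_j-d_H(v)).
\]
For $v\in R$, the summand is $\Delta_j-\lambda$ if $v=r$, is $2$ if $v\in L$, and is $0$ otherwise. Let $D$ be the union of the $q$ odd components contained in $R$. Summing over them gives
\begin{equation}\label{eq:upper}
\omega:=\sum_{v\in S}(\Delta_j-e_H(v,D))\le2|L\cap D|-\lambda ,
\end{equation}
with equality only if $q=|S|+1$ and $r\in D$.

Each vertex of $L\cap S$ contributes at least $2$ to $\omega$, so \eqref{eq:upper} gives $|L\setminus S|>|L|/2>14h$. A vertex of $A\setminus\{r\}$ has at most $4h$ non-neighbors in $B$ in the graph $H$. If it lay outside $S$, its component would have more than $10h$ vertices. Hence $A\setminus\{r\}\subseteq S$.

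By the choice of $r$, each vertex of $S$ sends at least $\lambda$ edges of $G_j$ to $A$. None of these is counted in $e_H(S,D)$, except for at most $\lambda$ edges at $r$. Thus
\begin{equation}\label{eq:lower}
\omega\ge\lambda(|S|-1),
\end{equation}
with equality only if every vertex of $S$ has degree $\Delta_j$ in $G_j$ and has all its $H$-neighbors in $D\cup A$.

Since $n<4|S|$, one of the $q$ components is a single vertex other than $r$. Its degree in $H$ is at least $\Delta_j-2$, so $|S|\ge\Delta_j-2$. Also $|L|\le\Delta_j-\lambda$. Now \eqref{eq:upper} and \eqref{eq:lower} give
\[
\lambda(\Delta_j-3)\le\omega\le2\Delta_j-3\lambda .
\]
As $\lambda\ge2$, equality holds throughout. So $q=|S|+1$, $r\in D$, $S\subseteq R$, and no edge of $H$ leaves $S\cup D$. Since $H$ is connected, $V(G)=S\cup D$, and \eqref{eq:barrier} follows.
\end{proof}

Let $\Delta'=\Delta-\kappa+1$. The graph $G_{\kappa-1}$ is not edge $\Delta'$-colorable, so it has a $\Delta'$-critical subgraph $C$. In $G_{\kappa-1}$ the vertex $r$ has at most one neighbor of degree $\Delta'$, so $r\notin V(C)$ by Lemma~\ref{lem:val}. Hence all vertices of $L\cap V(C)$ have degree at most $\Delta'-2$ in $C$.

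Call a vertex of $C$ \emph{light} if it has at most $5h$ $\Delta'$-neighbors in $C$. Since $\Delta'/2+10h+17<\Delta'-9h$, Theorem~\ref{thm:pairs}(ii) shows that
\begin{equation}\label{eq:light}
\text{in $C$, a neighbor of a light vertex has fewer than $\Delta'-9h$ neighbors in $L$.}
\end{equation}
Every vertex of $A$ has at most $k+4h\le5h$ neighbors outside $L$, so every vertex of $A\cap V(C)$ is light. Moreover, every vertex still has a neighbor in $A$ in $G_{\kappa-1}$. A vertex of $A$ with degree $\Delta'$ in $C$ would retain this neighbor and violate \eqref{eq:light}.

Therefore all $\Delta'$-vertices of $C$ lie in $B\setminus L$. Thus every vertex of $C$ is light, and $\delta(C)>\Delta'-4h$ by Lemma~\ref{lem:val}. Choose $x\in V(C)$, in $A$ if possible. In either case $x$ has at most $5h$ neighbors in $C$ outside $L$, contradicting \eqref{eq:light}.
\end{proof}

\section{Definitions and previous results}

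Let $G$ have maximum degree $\Delta$, let $e\in E(G)$, and let $\varphi\in\CC^\Delta(G-e)$.

\subsection{Kempe changes and marks}

A \emph{hole} of color $\alpha$ at $v$ is a pair $(v,\alpha)$ with $\alpha\in\pbar(v)$. For distinct colors $\alpha,\beta$, an \emph{$(\alpha,\beta)$-chain} is a component of the spanning subgraph formed by the edges of these colors. A chain that is a path contains exactly two holes with colors in $\{\alpha,\beta\}$, called its \emph{ends}. This includes a single vertex missing both colors.

A \emph{swap} on a chain exchanges $\alpha$ and $\beta$ on its edges and its ends. For $\alpha\in\pbar(v)$, the \emph{$(\alpha,\beta)$-swap at $v$} is the swap on the chain with end $(v,\alpha)$; it does nothing if $\alpha=\beta$. We will \emph{mark} certain holes. A marked hole stays marked when a swap changes its color. If exactly one hole at $v$ is marked, its color is the \emph{mark} $m(v)$ of $v$. The usual equalizing argument takes the following form.

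\begin{LEM}\label{lem:balance}
If color $\alpha$ has at least three more marked holes than color $\beta$, then some swap moves one or two marks from $\alpha$ to $\beta$. Hence, by swaps within any given set of colors, the numbers of marks on these colors can be made to differ pairwise by at most two.
\end{LEM}
\begin{proof}
Some $(\alpha,\beta)$-chain has more marked ends of color $\alpha$ than of color $\beta$. Swapping on it decreases the sum of the squares of the numbers of marks.
\end{proof}

\subsection{Multifan}

Let $e=rs_1$. Distinct neighbors $s_1,\dots,s_p$ of $r$ form a \emph{multifan} centered at $r$ if, for each $i\ge2$, the color $\varphi(rs_i)$ is missing at some $s_j$ with $j<i$.

\begin{LEM}[{\cite[Theorem 2.1]{SSTF}}]\label{lem:fan}
Let $G$ be class 2 and let $s_1,\dots,s_p$ form a multifan centered at $r$.
\begin{enumerate}[(a)]
\item No color is missing at two of $r,s_1,\dots,s_p$.
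\item If $\alpha\in\pbar(r)$ and $\beta\in\pbar(s_i)$, then $(r,\alpha)$ and $(s_i,\beta)$ are the ends of one $(\alpha,\beta)$-chain.
\end{enumerate}
\end{LEM}

\begin{LEM}\label{lem:shift}
Let $G$ be class 2, let $\varphi\in\CC^\Delta(G-xy)$, and let $L(x)\subseteq U\subseteq B\setminus\{x\}$. Then there are a $\Delta$-neighbor $z$ of $x$ and $\psi\in\CC^\Delta(G-xz)$ with $\nu_\psi(U)\ge\nu_\varphi(U)-1$.
\end{LEM}
\begin{proof}
Take pairs attaining $\nu_\varphi(U)$, and mark one hole at each vertex of $U$ so that each pair is marked with its color. Let $s_1=y$. While $s_i\in B$, let $s_{i+1}$ be joined to $x$ by the color $m(s_i)$. By Lemma~\ref{lem:fan}(a), these vertices exist and are distinct, so we reach a $\Delta$-vertex $z=s_\ell$. Give $xs_i$ the color $m(s_i)$ for all $i<\ell$, and uncolor $xz$. Now $s_{i+1}$ misses the former mark of $s_i$. In the pairs, replace each $s_i$ by $s_{i+1}$, and discard the pair containing $z$, if any.
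\end{proof}

\section{Proof of Theorem~\ref{thm:pairs}}

We first deduce (ii) from (i). Let $Y$ be the set of neighbors of $u$, other than $r$, of degree at most $\Delta-2$. Mark two holes at each vertex of $Y$. There are fewer than $2\Delta$ marks, so by Lemma~\ref{lem:balance} we may assume that each color has at most three. Take a maximal family of disjoint pairs in $Y$, each sharing a marked color, with these colors distinct. By (i) it has at most $k+8$ members. Outside the pairs, each color is marked at most once. Hence $2(|Y|-2(k+8))\le\Delta$, which gives (ii).

To prove (i), we start with too many pairs and eliminate them one at a time, until at most two vertices remain. These are then handled by a short recoloring, related to the lollipop arguments of~\cite{CCJS} and the short brooms of~\cite{broom}.

By attaching pendant edges to $r$, we may assume that $d_G(r)=\Delta$ and $\pbar(r)=\{1\}$. Suppose that $N_G(u)\setminus\{r\}$ contains $k+9$ pairs as in the definition of $\nu_\varphi$. Mark one hole at each vertex of $B\setminus\{u\}$, so that each pair is marked with its color. Below, $\varphi$ and $m$ always refer to the current coloring and marks.

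The \emph{trail} of a color $\gamma_0$ is the sequence $\gamma_0,v_1,\gamma_1,v_2,\dots$ defined by $\varphi(rv_i)=\gamma_{i-1}$ and $\gamma_i=m(v_i)$. It stops on reaching a $\Delta$-vertex, the color $1$, or a repeated color. By Lemma~\ref{lem:fan}(a),
\begin{equation}\label{eq:trail}
\text{the trail of a color missing at $u$ ends at a $\Delta$-vertex.}
\end{equation}
We use two operations.
\begin{itemize}
\item For $\beta\ne1$, the \emph{flip at $\beta$} swaps all $(1,\beta)$-chains except the one containing $r$. It changes no edge at $r$, and it exchanges the marks $1$ and $\beta$ with at most one exception. If $\beta\in\pbar(u)$, then by Lemma~\ref{lem:fan}(b) there is no exception and no edge at $u$ changes.
\item If $x\in N_G(u)$ and $m(x)\in\pbar(u)$, the \emph{move through $x$} recolors $ux$ with $m(x)$. The old color of $ux$ becomes the mark of $x$ and is missing at $u$.
\end{itemize}

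Choose a pair in which neither edge to $u$ has color $1$ or the color of an edge from $r$ to a $\Delta$-vertex. This excludes at most $k+1$ pairs. Let $\beta$ be its mark and let $\alpha\in\pbar(u)$. After a flip at $\beta$ if $\beta\ne1$, some vertex $x$ of this pair has mark $1$. Flip at $\alpha$ and move through $x$. Now $u$ misses the original color of $ux$, which is the color of an edge $rs$ with $s\in B$. By \eqref{eq:trail}, we may rename the colors other than $1$ so that
\begin{equation}\label{eq:base}
2\in\pbar(u),\qquad \varphi(rs)=2,\qquad m(s)=3 .
\end{equation}
At most three pairs have been affected. Discard them, the at most two other pairs with mark $2$ or $3$, and the at most two pairs joined to $u$ by color $1$ or $3$. At least $k+2$ pairs remain.

All flips preserve \eqref{eq:base}. By Lemma~\ref{lem:fan}(b), flips at $2$ and $3$ allow us to \emph{permute the marks $1,2,3$} arbitrarily on the marked vertices other than $s$. This changes no edge at $r$ and no edge of color at least $4$.

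For $x\in N_G(u)\setminus\{r\}$ with $\varphi(ux)\ge4$, the \emph{route} of $x$ is the trail of $\varphi(ux)$, cut off at the first mark in $[1,3]$ if there is one. Thus a route ends at a $\Delta$-vertex, ends at a vertex with mark at most $3$, or repeats a color. No route contains $s$.

\begin{CLA}\label{cla:route}
Suppose that \eqref{eq:base} holds, $x\in N_G(u)\setminus\{r,s\}$, $\varphi(ux)\ge4$ and $m(x)\le3$. Then the route of $x$ ends at a $\Delta$-vertex or at a vertex $x'\ne x$ with $m(x')=m(x)$.
\end{CLA}
\begin{proof}[Proof of Claim~\ref{cla:route}]
Otherwise the route repeats a color, ends at $x$, or ends at a vertex $x'$ with $m(x')\in[1,3]\setminus\{m(x)\}$. Permute the marks so that $m(x)=2$ and, in the last case, $m(x')=1$. After the move through $x$, the trail of the old color of $ux$ repeats a color or reaches $1$. This contradicts \eqref{eq:trail}.
\end{proof}

We also note that, under \eqref{eq:base},
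\begin{equation}\label{eq:keep}
\text{if $m(x)=2$ and $\varphi(ux)\ge4$, then no flip changes the color of $ux$.}
\end{equation}
Otherwise $ux$ would receive color $1$, and the move through $x$ would leave $1$ missing at both $r$ and $u$.

A \emph{system} consists of a marked coloring satisfying \eqref{eq:base} and a family of disjoint subsets of $N_G(u)\setminus\{r,s\}$. One subset is a \emph{spare pair}; the others, called \emph{items}, are pairs or singletons. We require the following.
\begin{enumerate}[(S1)]
\item The two vertices of each pair have the same mark, which is at least $4$. Each singleton has mark at most $3$. Different subsets have different marks.
\item Every vertex $x$ of an item has $\varphi(ux)\ge4$.
\item The number of $\Delta$-vertices at which the routes of these vertices end is less than the number of items.
\end{enumerate}
The pairs that remain form a system, since routes can end at no more than $k$ different $\Delta$-vertices.

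Choose a system whose items have as few vertices in total as possible. Suppose that its items are $p$ pairs and $q$ singletons, and that $g$ of their $2p+q$ routes do not end at a $\Delta$-vertex. No item can be deleted. Hence exactly $p+q-1$ $\Delta$-vertices are counted in (S3), and each is reached from at least two items. So $2p+q-g\ge2(p+q-1)$, that is,
\begin{equation}\label{eq:two}
q+g\le2 .
\end{equation}

\begin{CLA}\label{cla:nopairs}
$p=0$.
\end{CLA}
\begin{proof}[Proof of Claim~\ref{cla:nopairs}]
Suppose that $p\ge1$. In this proof, pairs and routes are those of the items. By \eqref{eq:two}, we can permute the marks so that $1$ is neither the mark of a singleton nor a color on a route.

It suffices to find the mark $\beta$ of a pair such that the flip at $\beta$ changes no edge from $u$ to an item. Indeed, that flip gives mark $1$ to a vertex of this pair and preserves the marks of the other subsets. Each route stays the same or is cut off at a vertex with mark $1$. Replacing the pair by a vertex of it with mark $1$ then gives a smaller system.

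Suppose first that the mark $\beta$ of some pair is not the color of an edge from $u$ to any pair. If $\beta=\varphi(ux)$ for a singleton $x$, exchange the marks $2$ and $3$ if necessary so that $m(x)=2$. By \eqref{eq:keep}, $\beta$ is as required.

Otherwise there are vertices $y_1,\dots,y_\ell$ in distinct pairs such that $\varphi(uy_{i+1})=m(y_i)$ for all $i$, with indices modulo $\ell\ge2$. Let $\beta=m(y_1)$, and let $P$ be the $(1,\beta)$-chain containing $r$. We are done if $u\in V(P)$, so assume not. The flip at $\beta$ would then color $uy_2$ with $1$, making $r,y_2,\dots,y_\ell,y_1$ a multifan centered at $u$. By Lemma~\ref{lem:fan}(a), $y_1$ would not miss $1$ after this flip. Hence $P$ ends at $y_1$.

Instead of flipping, recolor each $uy_i$ with $m(y_i)$, mark $y_i$ with the old color of $uy_i$, and let $y_{i+1}$ replace $y_i$ in its pair. This preserves (S1), (S2) and the set of initial colors of the routes. Every new mark is one of these initial colors, so every vertex and color on a new route was on an old route. Thus (S3) holds and $1$ still lies on no route. The path $P$ is unchanged and now continues along the edge $y_1u$ of color $\beta$. So the flip at $\beta$ changes no edge at $u$, as required.
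\end{proof}

By \eqref{eq:two} and Claim~\ref{cla:nopairs}, two cases remain.

\smallskip
\noindent\textbf{Case 1: $q=2$.}
Here $g=0$, and the routes of the two singletons $x,y$ end at the same $\Delta$-vertex. Neither route contains $x$ or $y$. Let $\gamma$ be the first color on the route of $x$ that lies on the route of $y$.

If $\gamma\notin\{\varphi(ux),\varphi(uy)\}$, then $\gamma$ is the mark of two distinct vertices, one on each route. Arrange that $m(x)=2$ and $m(y)=3$, and flip at $\gamma$. One of the routes now ends at a vertex with mark $1$, contradicting Claim~\ref{cla:route}.

By symmetry, we may therefore assume that $\gamma=\varphi(ux)$ is a mark on the route of $y$. Arrange that $m(x)=2$ and $m(y)=1$. Move through $x$, flip at $\gamma$, and move through $y$. Now $u$ misses the old color of $uy$, whose trail reaches $1$. This contradicts \eqref{eq:trail}.

\smallskip
\noindent\textbf{Case 2: $q=1$.}
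By (S3) and Claim~\ref{cla:route}, the route of the singleton $x$ ends at a vertex $x'\ne x$, and we may assume that $m(x)=m(x')=2$. Flip at the mark of the spare pair, so that one of its vertices, $z$, receives mark $1$. By \eqref{eq:keep} and Claim~\ref{cla:route}, the route of $x$ is unchanged.

Let $\gamma=\varphi(ux)$ and $\delta=\varphi(uz)$, so that $\delta\notin\{1,2,\gamma\}$. The color $\delta$ is not on the route of $x$, since otherwise the route of $z$ would end at $x'$, contrary to Claim~\ref{cla:route}. Thus the vertices before $x'$ on the route of $x$ have marks outside $\{1,2,\gamma,\delta\}$, and the following operations do not affect these marks.
\[
\begin{array}{l|cccccc}
 &\text{missing at }u&\varphi(ux)&m(x)&\varphi(uz)&m(z)&m(x')\\ \hline
\text{start}&2&\gamma&2&\delta&1&2\\
\text{move through $x$, flip at $\gamma$}&\gamma&2&1&\delta&\gamma&2\\
\text{move through $z$, flip at $\delta$}&\delta&2&\delta&\gamma&1&2\\
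\text{move through $x$, flip at $2$}&2&\delta&1&\gamma&2&1\\
\text{move through $z$}&\gamma&\delta&1&2&\gamma&1
\end{array}
\]
At the end $u$ misses $\gamma$, and the trail of $\gamma$ reaches $1$ at $x'$. This contradicts \eqref{eq:trail} and proves Theorem~\ref{thm:pairs}. \qed

\section{Proof of Theorem~\ref{thm:few}}

We first show that a bound on $\nu_\varphi(Y)$ for all $\varphi$ confines the vertices of $B$ near the uncolored edge to a small set. The recolorings resemble those for Kierstead paths on four vertices~\cite[Theorem 3.3]{SSTF}.

\begin{LEM}\label{lem:transfer}
Let $G$ be $\Delta$-critical, $ww'\in E(G)$ and $Y\subseteq B\setminus\{w,w'\}$. Let $p<\Delta$ be an integer such that $|Y|>3p+3$ and $\nu_\varphi(Y)\le p$ for all $\varphi\in\CC^\Delta(G-ww')$. Put $t=\Delta-|Y|+3p+3$, and call a vertex \emph{rich} if it has more than $t+3p$ neighbors in $Y$. Suppose that $w$ is rich, or that $w\in B$ and more than $t+3p$ neighbors of $w$ are rich or lie in $Y$.

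Then there are a set $Z\subseteq B$ containing $Y\cup(B\cap\{w,w'\})$, with $|Z|\le\Delta+2p+3$, and a set $F$ of edges, at most $t$ at each vertex, such that in $G-F$ every $z\in B\setminus Z$
\begin{enumerate}[(a)]
\item has at most $3p$ neighbors in $Y$;
\item is not adjacent to $w'$;
\item has no common neighbor with $w'$, provided that $w'\in B$.
\end{enumerate}
\end{LEM}
\begin{proof}
Choose a coloring in $\CC^\Delta(G-ww')$ and mark one hole at each vertex of $Y$. Let $\mu(\beta)$ be the number of marks of color $\beta$. Make these choices so that the number of marked colors is minimum and, subject to this, $\sum_\beta\mu(\beta)^2$ is minimum.

At most $p$ colors have $\mu\ge2$. Some color has $\mu=1$. Otherwise all marks would lie in a set of $p+1$ colors, and applying Lemma~\ref{lem:balance} to this set would give each of its colors at least two marks, because $|Y|>3(p+1)$. By Lemma~\ref{lem:balance} and minimality, it follows that $\mu\le3$ for all colors. Let
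\[
\Sigma=\{\beta:\mu(\beta)=1\},\qquad X=\{y\in Y: m(y)\in\Sigma\}.
\]
Then $|\Sigma|=|X|\ge|Y|-3p$.

Let $\FF$ be the set of colorings in $\CC^\Delta(G-ww')$ in which every $y\in Y$ misses the color $m(y)$ just chosen. With these marks, each of them attains the same minimum. A chain is \emph{mixed} if it has exactly one marked end. Swaps on chains with no marked end preserve $\FF$.

\begin{CLA}\label{cla:mixed}
Let $\sigma\in\Sigma$ and $\beta\ne\sigma$. A coloring in $\FF$ has at most one mixed $(\sigma,\beta)$-chain, and none if $\mu(\beta)$ is odd.
\end{CLA}
\begin{proof}[Proof of Claim~\ref{cla:mixed}]
This is clear if $\mu(\beta)=0$. Otherwise the marked hole of color $\sigma$ is joined to a marked hole of color $\beta$, since a swap would otherwise reduce the number of marked colors. If $\mu(\beta)=3$, the other two marked holes of color $\beta$ are joined to each other, since a swap would otherwise change the multiplicities $1,3$ to $2,2$.
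\end{proof}

In particular, a swap of two colors of $\Sigma$ at a vertex outside $Y$ preserves $\FF$. For a set $\Gamma$ of colors, a \emph{$\Gamma$-edge} is an edge with color in $\Gamma$.

\begin{CLA}\label{cla:nearX}
In a coloring in $\FF$, suppose that $z\notin Y$ misses a color of $\Sigma$. Then no $\Sigma$-edge joins $z$ to $X$. If $z$ misses two colors of $\Sigma$, there is also no path $zvx$ of $\Sigma$-edges with $x\in X$.
\end{CLA}
\begin{proof}[Proof of Claim~\ref{cla:nearX}]
Suppose that such an edge or path ends at $x\in X$, and let $\sigma=m(x)$. After a swap within $\Sigma$, we may assume that $z$ misses $\sigma$. An edge $zx$ would now be a mixed chain, contrary to Claim~\ref{cla:mixed}.

For a path, let $\delta$ and $\gamma$ be the current colors of $zv$ and $vx$. Do the $(\sigma,\gamma)$-swap at $z$. Its chain is not mixed, so it avoids $x$ and hence $vx$. Now $z$ misses $\gamma$ and another color $\tau\in\Sigma$. Do the $(\tau,\sigma)$-swap and then the $(\sigma,\delta)$-swap at $z$. Then $zvx$ is a mixed $(\sigma,\gamma)$-chain, again a contradiction.
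\end{proof}

At each vertex fewer than $t$ edges of $G$ fail to be $\Sigma$-edges, and $|Y\setminus X|\le3p$. So in every coloring in $\FF$, each rich vertex has a $\Sigma$-edge to $X$, and $w$ is joined to $X$ by a path of at most two $\Sigma$-edges. By Claim~\ref{cla:nearX}, $w$ never misses two colors of $\Sigma$, and it can miss one only if $w\in B$.

If $w$ misses a color $\sigma_0\in\Sigma$ in some coloring in $\FF$, fix $\sigma_0$ and let $\FF'$ consist of the colorings in $\FF$ in which $w$ misses it. Otherwise choose any $\sigma_0\in\Sigma$ and let $\FF'=\FF$. Put $\Sigma'=\Sigma\setminus\{\sigma_0\}$.

In a coloring in $\FF'$, the vertex $w'$ misses no color $\sigma\in\Sigma$. Indeed, $w$ misses a color $\alpha\notin\Sigma$, and by Lemma~\ref{lem:fan}(b) the $(\sigma,\alpha)$-swap at $w'$ would stay in $\FF$ and give $w$ one more missing color in $\Sigma$. This is impossible in both cases. Consequently,
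\begin{equation}\label{eq:tied}
\text{for $\alpha\in\pbar(w')$ and $\sigma\in\Sigma'$, the $(\alpha,\sigma)$-chain containing $w'$ is mixed,}
\end{equation}
since swapping on it would otherwise preserve $\FF'$. By Claim~\ref{cla:mixed} it is the only mixed $(\alpha,\sigma)$-chain. Hence a swap of $\alpha$ and $\sigma$ at a vertex outside $Y\cup\{w'\}$ preserves $\FF'$ and changes no edge at $w'$.

\begin{CLA}\label{cla:nearw}
In a coloring in $\FF'$, suppose that $z\notin Y\cup\{w'\}$ misses a color $\sigma\in\Sigma'$. Then $zw'$ is not a $\Sigma'$-edge. If $w'\in B$, there is also no path $w'vz$ of $\Sigma'$-edges.
\end{CLA}
\begin{proof}[Proof of Claim~\ref{cla:nearw}]
Let $\alpha\in\pbar(w')$ and do the $(\sigma,\alpha)$-swap at $z$. A $\Sigma'$-edge $zw'$ would now be a chain violating \eqref{eq:tied}. For a path, let $\delta,\gamma\in\Sigma'$ be the colors of $w'v$ and $vz$, which the swap has not changed. Let $\alpha'$ be a second color missing at $w'$. Do the $(\alpha,\gamma)$-, $(\gamma,\alpha')$- and $(\alpha',\delta)$-swaps at $z$, in this order. Then $w'vz$ is an $(\alpha,\delta)$-chain, violating \eqref{eq:tied}.
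\end{proof}

Fix a coloring in $\FF'$ and a color $\sigma_1\in\Sigma'$. Let $F$ consist of $ww'$ and all edges with colors outside $\Sigma\setminus\{\sigma_0,\sigma_1\}$. At most $\Delta-|\Sigma|+3\le t$ of these meet any vertex. Let $Z$ consist of those of the following vertices that lie in $B$:
\begin{itemize}
\item the vertices of $Y\cup\{w,w'\}$;
\item the vertices at the unmarked ends of mixed $(\sigma_1,\beta)$-chains, over all colors $\beta$;
\item the other endvertex of the $(\sigma_0,\sigma_1)$-chain at $w$, if $w$ misses $\sigma_0$.
\end{itemize}
If $n_i$ colors have $\mu=i$, then Claim~\ref{cla:mixed} gives
\[
|Z|\le|Y|+n_0+n_2+3=\Delta+2(n_2+n_3)+3\le\Delta+2p+3 .
\]
Let $z\in B\setminus Z$ miss a color $\beta$. If $\beta\notin\Sigma'$, do the $(\beta,\sigma_1)$-swap at $z$. By the definition of $Z$ this preserves $\FF'$, and it changes no edge outside $F$. So we may assume that $z$ misses a color of $\Sigma'$. Now (a) follows from Claim~\ref{cla:nearX}, and (b) and (c) from Claim~\ref{cla:nearw}.
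\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $k=\Delta(G_\Delta)=h-10$. Recall that $\delta(G)>\Delta-k$ and that $|L(r)|\ge\Delta-k$ for $r\in A$. Each $\Delta$-neighbor of $r\in A$ has at most $k-1$ further $\Delta$-neighbors. Hence Lemma~\ref{lem:shift} and Theorem~\ref{thm:pairs}(i) give
\begin{equation}\label{eq:nu}
\nu_\varphi(L(r))\le k+8\quad\text{for all $r\in A$, $v\in N_G(r)$ and $\varphi\in\CC^\Delta(G-rv)$.}
\end{equation}
For such $r$ and $v$, apply Lemma~\ref{lem:transfer} with $(w,w')=(r,v)$, $Y=L(r)\setminus\{v\}$ and $p=k+8$. Here $t\le4k+28\le4h$, and $r$ is rich. We obtain an edge set $F(r,v)$ with at most $4h$ edges at each vertex, and a set $Z(r,v)\supseteq L(r)$ with
\[
|Z(r,v)|\le\Delta+2h,\qquad |Z(r,v)\setminus L(r)|\le3h .
\]
By Lemma~\ref{lem:transfer}(b),
\begin{equation}\label{eq:seven}
|L(v)\setminus L(r)|\le7h\quad\text{for all $r\in A$ and $v\in N_G(r)$.}
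\end{equation}

\begin{CLA}\label{cla:close}
If $r,r'\in A$ and $L(r)\cap L(r')\ne\emptyset$, then $|L(r')\setminus L(r)|\le14h$.
\end{CLA}
\begin{proof}[Proof of Claim~\ref{cla:close}]
Take $w\in L(r)\cap L(r')$. Let $Z=Z(r,w)$, $Z'=Z(r',w)$ and $G^*=G-F(r,w)-F(r',w)$. Let $v$ be a neighbor of $w$ in $G^*$ that lies in $A$, or let $v=w$ if there is none. In $G^*$, the vertex $v$ has at least $\Delta-9h$ neighbors in $B$. All of them lie in $Z\cap Z'$ by Lemma~\ref{lem:transfer}(b) and (c). So $|Z'\setminus Z|\le11h$, and
\[
|L(r')\setminus L(r)|\le|Z'\setminus Z|+|Z\setminus L(r)|\le14h.\qedhere
\]
\end{proof}

Since $\Delta-k>28h$, the relation $L(r)\cap L(r')\ne\emptyset$ is an equivalence relation on $A$. Let $A_1,\dots,A_\ell$ be its classes and let $B_i=\bigcup_{r\in A_i}L(r)$. By Lemma~\ref{lem:val}, the sets $B_i$ partition $B$. By \eqref{eq:seven}, adjacent vertices of $A$ are equivalent. Hence every edge between different sets $A_i\cup B_i$ has both ends in $B$.

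\begin{CLA}\label{cla:size}
$|B_i|\le\Delta+2h$ for each $i$.
\end{CLA}
\begin{proof}[Proof of Claim~\ref{cla:size}]
Fix $r\in A_i$, and choose $w\in L(r)$ with the smallest number $a$ of non-neighbors in $A_i$. By Claim~\ref{cla:close},
\[
a(\Delta-h)\le14h|A_i|\le14h(a+\Delta),
\]
so $a<19h$. We show that $B_i\subseteq Z(r,w)$.

Suppose that $z\in B_i\setminus Z(r,w)$. By Lemma~\ref{lem:transfer}(c), $z$ and $w$ have at most $8h$ common neighbors in $G$, so $z$ has at most $27h$ neighbors in $A$. By parts (a) and (b), $z$ has at most $7h$ neighbors in $L(r)$. Finally, $z$ has a neighbor $r'\in A_i$, so \eqref{eq:seven} and Claim~\ref{cla:close} give $|L(z)\setminus L(r)|\le21h$. Thus $d_G(z)\le55h<\Delta-k$, a contradiction.
\end{proof}

It remains to show that $\ell=1$. Otherwise, as $G$ is connected, we may assume that there is an edge $ww'$ with $w\in B_1$ and $w'\in B_2$. Let
\[
U=(B_1\cup L(w))\setminus\{w\},\qquad Y=U\setminus\{w'\},\qquad p=|Y|-\Delta+2h-3 .
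\]
By \eqref{eq:seven} and Claim~\ref{cla:size}, $\Delta-h\le|Y|\le\Delta+9h$, so $p\le11h-3$.

Let $\varphi\in\CC^\Delta(G-ww')$. Lemma~\ref{lem:shift} gives a neighbor $r\in A_1$ of $w$ and $\psi\in\CC^\Delta(G-wr)$ with $\nu_\varphi(Y)\le\nu_\psi(U)+1$. Since $|U\cap L(r)|\ge\Delta-k-1$, it follows from \eqref{eq:nu} that
\[
\nu_\varphi(Y)\le k+9+|U\setminus L(r)|\le|Y|-\Delta+2k+11\le p .
\]
In the notation of Lemma~\ref{lem:transfer}, we have $t=2p+2h\le24h$ and $t+3p\le57h$. Every vertex of $A_1$ has at least $\Delta-h>57h$ neighbors in $Y$, and so is rich. Hence all neighbors of $w$ other than $w'$ are rich or lie in $Y$, and there are more than $57h$ of them. Lemma~\ref{lem:transfer} now gives sets $F$ and $Z\supseteq B_1$ with $|Z|\le\Delta+22h$. As $|B_1|\ge\Delta-h$, we have $|Z\cap B_2|\le23h$.

Let $v$ be a neighbor of $w'$ in $G-F$ that lies in $A$, or let $v=w'$ if there is none. In $G-F$, the vertex $v$ has at least $\Delta-k-24h\ge35h$ neighbors in $B$, and all of them lie in $Z$. If $v\in A$, they all lie in $B_2$. If $v=w'$, all but at most $7h$ of them do, by \eqref{eq:seven}. Hence $|Z\cap B_2|\ge28h$, a contradiction. Therefore $B=B_1$, and the theorem follows from Claim~\ref{cla:size}.
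\end{proof}

\end{document}
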